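\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage{enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bp}{\bm{p}}
\newcommand{\br}{\bm{r}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
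\newtheorem{definition}{Definition}

\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}

\begin{document}

\title[Maxwell--Stefan systems with boundary equilibria]{Global attraction and optimal
decay rates \\ for reactive Maxwell--Stefan systems \\ with boundary equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The large-time limit of every weak solution to a Maxwell--Stefan system with
complex-balanced mass-action reactions is determined, in bounded Lipschitz domains of
any dimension and for arbitrary molar masses and diffusivities. Boundary equilibria,
which are excluded in the theorem of Daus, J\"ungel, and Tang, are allowed. A solution
converges to the positive equilibrium if and only if each species is present initially
or can be produced from those that are. This proves the analogue of the Global Attractor
Conjecture for these systems. The convergence is exponential in $L^\infty$, and the
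optimal rate is the spectral gap of the linearization. The main step is a Harnack-type
estimate, which compares the averaged reaction rates with the rates of the averaged
concentrations, however small these are. It shows that the averages eventually solve a
mass-action system with bounded variable rate coefficients, to which the recent
persistence theory for ordinary differential equations applies.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A chemical reaction network may have equilibria in which some species are absent.
Autocatalytic reactions are the simplest source of such boundary equilibria. In these
states the entropy production vanishes although the entropy is not minimal, so the
functional inequality behind the entropy method fails. Whether solutions nevertheless
approach the positive equilibrium is the subject of the Global Attractor Conjecture,
which has recently been settled for well-stirred systems \cite{Cra26,OAI26}. In this
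paper, we answer the question for mixtures that diffuse according to the Maxwell--Stefan
law. We remove the hypothesis on boundary equilibria from the main theorem of Daus,
J\"ungel, and Tang \cite{DJT20}, and we obtain the decay for all weak solutions, in the
$L^\infty$ norm, and with the optimal rate.

\subsection{Model equations}

Let $A_1,\ldots,A_n$ be species with molar masses $M_i>0$ and concentrations $c_i(z,t)$.
We write $c=\sum_{i=1}^nc_i$ for the total concentration and $x_i=c_i/c$ for the molar
fractions. The species take part in $N\ge0$ reactions
$$
  y_{1,a}A_1+\cdots+y_{n,a}A_n\xrightarrow{k^a}y'_{1,a}A_1+\cdots+y'_{n,a}A_n,
  \quad a=1,\ldots,N,
$$
with rate constants $k^a>0$. The vectors $\by_a\neq\by_a'$ are called complexes.
The concentrations and the molar fluxes $\bm{J}_i$ satisfy
\begin{equation}\label{1.eq}
  \pa_tc_i+\diver\bm{J}_i=R_i(\bx),\quad
  \na x_i=-\sum_{j\neq i}\frac{c_j\bm{J}_i-c_i\bm{J}_j}{c^2D_{ij}},\quad i=1,\ldots,n,
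\end{equation}
in $\Omega\times(0,\infty)$, together with $\sum_iM_ic_i=1$ and $\sum_iM_i\bm{J}_i=0$.
The kinetics are of mass-action type,
\begin{equation}\label{1.reac}
  \bR(\bx)=\sum_{a=1}^Nk^a\bx^{\by_a}(\by_a'-\by_a),\quad
  \bx^{\by}=\prod_{i=1}^nx_i^{y_i},
\end{equation}
and we prescribe
\begin{equation}\label{1.bic}
  \bm{J}_i\cdot\nu=0\ \mbox{ on }\pa\Omega,\quad \bc(\cdot,0)=\bc^0\ \mbox{ in }\Omega.
\end{equation}
In the variables $\rho_i=M_ic_i$ and $\bm{j}_i=M_i\bm{J}_i$, this is the system of
\cite{DJT20}.

A constant state is a {\em complex-balanced equilibrium} if its molar fractions $\bx_*$
satisfy
\begin{equation}\label{1.cb}
  \sum_{a:\,\by_a=\by}k^a\bx_*^{\by_a}=\sum_{a:\,\by'_a=\by}k^a\bx_*^{\by_a}
  \quad\mbox{for every complex }\by.
\end{equation}
It is a {\em boundary equilibrium} if, in addition, one of its components vanishes.
The system is {\em complex balanced} if \eqref{1.cb} has a positive solution $\bx_*$.
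This includes {\em detailed-balanced} systems, whose reactions come in pairs of mutually
reverse reactions with equal rates at some positive $\bx_*$.

\subsection{State of the art}

For ordinary differential equations, Horn and Jackson \cite{HoJa72} showed that a
complex-balanced system has one positive equilibrium in each positive compatibility class
and that it is locally stable. Global attraction was long known only in special cases,
such as networks with one linkage class \cite{And11}. Craciun's preprint \cite{Cra26},
revised in September 2026, gives the persistence of bounded trajectories of weakly
reversible systems, also with variable rate coefficients, and hence the conjecture.
A different proof of persistence, for constant rates and without a boundedness assumption,
is contained in the preprint \cite{OAI26} by OpenAI.

For reaction-diffusion systems with diagonal diffusion and no boundary equilibria,
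exponential convergence was proved in \cite{DFT17,FeTa18}. In the presence of boundary
equilibria, the results that we are aware of concern particular networks
\cite{CJPT21,DFT17}, give local instability \cite{Jin19}, or are conditional on an
estimate along the trajectory \cite[Theorem 1.2]{FeTa18}.

For Maxwell--Stefan systems without reactions, exponentially decaying weak solutions were
constructed in \cite{ChJu15,JuSt13}. Weak solutions satisfy the entropy identity
\cite{BGT25} and are partially H\"older continuous \cite{BRZ22}. Bothe has recently
obtained global strong solutions to the nonreactive system for additive friction
coefficients \cite{Bot26a} and for three species \cite{Bot26b}. For reactive systems,
convergence was shown in \cite{Gio99,HMPW17} for data close to a positive equilibrium, and
in \cite{HMPW17} also for global strong solutions that are assumed to stay uniformly
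positive. The closest result to ours, and to our knowledge the strongest one for general
data, is \cite[Theorem 1 and Section 5]{DJT20}. It states that global weak solutions to
\eqref{1.eq}--\eqref{1.bic} exist and that, {\em if there are no boundary equilibria},
the constructed solutions converge exponentially in $L^p(\Omega)$ for $p<\infty$. The rate
has the form $\lambda/(2p)$, where $\lambda$ is constructive up to a finite-dimensional
inequality.

\subsection{Key ideas}

The spatial averages of a solution satisfy
\begin{equation}\label{1.mean}
  \frac{d\overline{\bc}}{dt}=\sum_{a=1}^Nk^a\,\overline{\bx^{\by_a}}\,(\by'_a-\by_a).
\end{equation}
The entropy inequality forces the solution to become homogeneous, so \eqref{1.mean} is the
well-stirred system up to an error that tends to zero. This does not prevent extinction.
Near the boundary, the reaction rates themselves are small, on many different scales, and
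an additive error may dominate them. What is needed is the multiplicative estimate
\begin{equation}\label{1.harnack}
  K^{-1}\,\overline{\bc}(t)^{\by_a}\le\overline{\bx^{\by_a}}(t)\le
  K\,\overline{\bc}(t)^{\by_a},\quad t\ge T,\ a=1,\ldots,N.
\end{equation}
It turns \eqref{1.mean} into a mass-action system whose rate coefficients are bounded
above and below. There are three obstacles to \eqref{1.harnack}.

First, weak solutions are not known to be regular. We prove an $L^2$--$L^\infty$ estimate
up to the Lipschitz boundary (Proposition \ref{prop.sup}), which shows that the spatial
oscillation tends to zero. The proof combines the blow-up method of partial regularity
theory \cite{GiGi73} with a regularized entropy. The idea of regularizing the entropy for
this purpose is due to Braukhoff, Raithel, and Zamponi \cite{BRZ22}.

Second, a rare species is transported by the abundant ones. Its flux has the form
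$-D_i\na c_i+O(c_i|\na\bc|)$, a structure that also underlies the positivity result of
\cite{HMPW17}, but the drift is only known to be square integrable. This suffices for a
logarithmic lower bound in the manner of Nash and Moser \cite{Mos64,Nas58}. For the upper
bound, we multiply $c_i^p$ by a weight built from the regularized entropy. Once the
oscillation is small, the dissipation of the weight absorbs the drift.

Third, a rare species may be produced by the others, so its size cannot be estimated in
isolation. We select the species one after another, at successive times. At each step, we
compare the masses of the remaining species and the rates at which they are produced from
the species already selected. The largest of these numbers bounds all remaining species
from above and one of them from below. After $n$ steps, we arrive at \eqref{1.harnack}.

The persistence result that we then apply is not new; see \cite{Cra26}. Since it is
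available only in a preprint, we include a proof, which follows the method of
\cite{OAI26}.

\subsection{Main results}

With $\bm{M}=(M_1,\ldots,M_n)^\top$, we set
\begin{gather*}
  \Sigma=\{\bq\in[0,\infty)^n:\langle\bm{M},\bq\rangle=1\},\quad
  V=\{\bxi\in\R^n:\langle\bm{M},\bxi\rangle=0\},\\
  S=\operatorname{span}\{\by'_a-\by_a:a=1,\ldots,N\}.
\end{gather*}
We impose the following assumptions.

\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} Data: $n\ge2$, $d\ge1$, $\Omega\subset\R^d$ is a bounded connected
Lipschitz domain with $|\Omega|=1$, and $D_{ij}=D_{ji}>0$ for $i\neq j$.
\item\label{A2} Reactions: $y_{i,a}$, $y'_{i,a}\in\{0\}\cup[1,\infty)$, the reactions
conserve mass, i.e.\ $S\subset V$, and \eqref{1.cb} has a solution
$\bx_*\in(0,\infty)^n$.
\item\label{A3} Initial datum: $\bc^0:\Omega\to\Sigma$ is measurable.
\end{enumerate}

The flux relations in \eqref{1.eq} are equivalent to $\bm{J}_i=-(\A(\bc)\na\bc)_i$ for a
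linear map $\A(\bc):V\to V$; see Lemma \ref{lem.A}.

\begin{definition}[Weak solution]
A weak solution to \eqref{1.eq}--\eqref{1.bic} is a function
$\bc:\Omega\times[0,\infty)\to\Sigma$ such that $\bc\in L^2(0,T;H^1(\Omega))$ and
$\pa_t\bc\in L^2(0,T;H^1(\Omega)')$ for all $T>0$, $\bc(0)=\bc^0$, and
$$
  \langle\pa_t\bc,\bm{\varphi}\rangle_{(H^1)',H^1}
  +\int_\Omega\na\bm{\varphi}:\A(\bc)\na\bc\,dz
  =\int_\Omega\langle\bR(\bx),\bm{\varphi}\rangle dz
$$
for all $\bm{\varphi}\in H^1(\Omega;\R^n)$ and almost all $t>0$.
\end{definition}

We always take the representative in $C([0,\infty);L^2(\Omega))$. Under
\eqref{A1}--\eqref{A3}, a weak solution exists \cite[Theorem 1(i) and Section 5]{DJT20}.
By \eqref{1.mean}, its average stays in the {\em compatibility class}
$\PP=(\overline{\bc^0}+S)\cap\Sigma$.

For $\bq\in\Sigma$, let $I(\bq)$ be the smallest set $I\subset\{1,\ldots,n\}$ that
contains $\supp\bq$ and satisfies
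\begin{equation}\label{1.closed}
  \supp\by_a\subset I\quad\Longrightarrow\quad\supp\by'_a\subset I,\qquad a=1,\ldots,N.
\end{equation}
We call $\bq$ {\em generating} if $I(\bq)=\{1,\ldots,n\}$. In particular,
$\overline{\bc^0}$ is generating whenever no $c_i^0$ vanishes identically.

A class $\PP$ that contains a positive vector contains exactly one positive equilibrium
$\bc_\infty$ (Lemma \ref{lem.reac}). To describe the decay rate, we introduce
\begin{equation}\label{1.HL}
  (\HH\bxi)_i=\frac{\xi_i}{c_{i\infty}}-\frac{1}{c_\infty}\sum_{j=1}^n\xi_j,\qquad
  \LL\bxi=\sum_{a=1}^Nk^a\bx_\infty^{\by_a}\langle\by_a,\HH\bxi\rangle(\by_a-\by_a').
\end{equation}
Let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\Omega$.
We set $V_0=S$, $V_j=V$ for $j\ge1$, and
\begin{equation}\label{1.gap}
  \KK_j=\big(\mu_j\A(\bc_\infty)+\LL\big)\big|_{V_j},\qquad
  \lambda_*=\inf\big\{\operatorname{Re}\sigma:\sigma\mbox{ is an eigenvalue of some }
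  \KK_j\big\}.
\end{equation}
The infimum is positive and is attained. Under detailed balance, it is the smallest
eigenvalue of the two matrices $\KK_0$ and $\KK_1$ (Lemma \ref{lem.gap}).

\begin{theorem}[Global attraction with optimal rate]\label{thm.main}
Let \eqref{A1}--\eqref{A3} hold and let $\bc$ be any weak solution to
\eqref{1.eq}--\eqref{1.bic}.

{\rm (i)} As $t\to\infty$, $\bc(t)$ converges exponentially in $L^\infty(\Omega)$ to a
complex-balanced equilibrium in $\PP$. This equilibrium is determined by
$\overline{\bc^0}$, and its support is $I(\overline{\bc^0})$. In particular, the limit is
positive if and only if $\overline{\bc^0}$ is generating.

{\rm (ii)} Let $\overline{\bc^0}$ be generating and let $0<\lambda<\lambda_*$. Under
detailed balance, $\lambda=\lambda_*$ is also allowed. Then, for all $t>0$,
\begin{equation}\label{1.decay}
  \|\bc(t)-\bc_\infty\|_{L^2(\Omega)}
  +\min\{1,t\}^{d/4}\|\bc(t)-\bc_\infty\|_{L^\infty(\Omega)}
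  \le Ce^{-\lambda t}\|\bc^0-\bc_\infty\|_{L^2(\Omega)}.
\end{equation}
If $\mathcal{K}\subset\PP$ is a compact set of generating vectors, the same constant $C$
works for all weak solutions with $\overline{\bc^0}\in\mathcal{K}$. If $\PP$ contains no
boundary equilibrium, one may take $\mathcal{K}=\PP$.

{\rm (iii)} The rate is optimal. For every class $\PP$ that contains a positive vector,
there is a positive initial datum with $\overline{\bc^0}\in\PP$ all of whose weak solutions
satisfy
$$
  \liminf_{t\to\infty}e^{\lambda_*t}\|\bc(t)-\bc_\infty\|_{L^2(\Omega)}>0.
$$
\end{theorem}

\begin{remark}[Comparison with the earlier theorem]\rm
The map $\bc\mapsto\bx$ is bi-Lipschitz on $\Sigma$, with inverse
$\bc=\bx/\langle\bm{M},\bx\rangle$, and $\|\bc^0-\bc_\infty\|_{L^2(\Omega)}^2$ is comparable
to the initial relative entropy. Hence the case $\mathcal{K}=\PP$ of part (ii) contains
the decay estimate of \cite{DJT20}. Even in that case, Theorem \ref{thm.main} says more:
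it covers all weak solutions and $p=\infty$, and the rate is explicit, optimal, and
independent of $p$. On the other hand, our prefactor $C$ is obtained by compactness and
is not constructive. It cannot stay bounded near a boundary equilibrium; see Section
\ref{sec.exam}.
\qed
\end{remark}

Section \ref{sec.reg} contains the entropy inequality and the $L^\infty$ estimate. In
Section \ref{sec.conv}, we prove \eqref{1.harnack} and Theorem \ref{thm.main}. An
autocatalytic reaction is discussed in Section \ref{sec.exam}. The appendices contain the
proofs of a linear regularity lemma and of the persistence result.

\subsection{Notation}

\begin{itemize}[leftmargin=10mm]
\item Vectors in $\R^n$ are bold, $\langle\cdot,\cdot\rangle$ is their inner product, and
$\supp\bq=\{i:q_i\neq0\}$. Quotients and logarithms of vectors are taken componentwise.
The letters $c$, $\xi$, $\zeta$ stand for the sums of the components of $\bc$, $\bxi$,
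$\bze$.
\item We write $\overline{f}=\int_\Omega f\,dz$ and $\|f\|_p=\|f\|_{L^p(\Omega)}$.
\item For $z\in\Omega$, we set $Q_r(z,t)=(\Omega\cap B_r(z))\times(t-r^2,t)$. Its measure is
comparable to $r^{d+2}$ for $r\le1$. The mean of $f$ over a set $Q$ is $(f)_Q$, and
$[f]_Q=((|f|^2)_Q)^{1/2}$.
\item Unless stated otherwise, constants $C>0$ depend only on the data in \eqref{A1} and
\eqref{A2} and on the parameters named in the statement being proved.
\end{itemize}


\section{Estimates for weak solutions}\label{sec.reg}

Assumptions \eqref{A1}--\eqref{A3} are in force from now on.

\subsection{Preliminary results}

The inversion of the flux relations is well known \cite{Gio99,HMPW17,JuSt13}. We need it
on the closed simplex. Set $D_{ii}=1$; this value does not affect \eqref{1.eq}.

\begin{lemma}\label{lem.A}
For $\bc\in\Sigma$ and $\bxi\in V$, there is a unique $\bze=\A(\bc)\bxi\in V$ with
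\begin{equation}\label{2.MS}
  \sum_{j=1}^n\frac{x_j\zeta_i-x_i\zeta_j}{D_{ij}}=\xi_i-x_i\xi,\quad i=1,\ldots,n.
\end{equation}
The map $\A(\bc):V\to V$ is invertible and depends smoothly on $\bc\in\Sigma$. Moreover,
\begin{equation}\label{2.flux}
  (\A(\bc)\bxi)_i=D_i(\bc)\xi_i+c_i\langle\bm{b}_i(\bc),\bxi\rangle,
\end{equation}
where $D_i$ and $\bm{b}_i$ are continuous on $\Sigma$ and $D_i\ge D_0:=\min_{j,l}D_{jl}$.
\end{lemma}

\begin{proof}
Let $U=\supp\bc$. If $\bze$ and $\widetilde{\bze}$ are supported in $U$, and
$v_i=\zeta_i/x_i$, $\widetilde v_i=\widetilde\zeta_i/x_i$, the symmetry of $D_{ij}$ gives
\begin{equation}\label{2.sym}
  \sum_{i\in U}\frac{\widetilde\zeta_i}{x_i}\sum_{j=1}^n\frac{x_j\zeta_i-x_i\zeta_j}{D_{ij}}
  =\frac12\sum_{i,j\in U}\frac{x_ix_j}{D_{ij}}(v_i-v_j)(\widetilde v_i-\widetilde v_j).
\end{equation}
For $\widetilde{\bze}=\bze\in V\setminus\{0\}$, this is positive, since $\bx\notin V$.

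Both sides of \eqref{2.MS} define linear maps from $V$ to the $(n-1)$-dimensional space of
vectors with sum zero. The right one is injective because $\bx\notin V$. If the left one
vanishes at $\bze$, the equations with $i\notin U$ show that $\supp\bze\subset U$, and
\eqref{2.sym} yields $\bze=0$. Both maps are therefore bijective, and they are smooth in
$\bc$. Finally, with $D_i=(\sum_jx_j/D_{ij})^{-1}$, equation \eqref{2.MS} reads
$\zeta_i=D_i\xi_i+x_iD_i(\sum_j\zeta_j/D_{ij}-\xi)$, which is \eqref{2.flux}.
\end{proof}

The entropy density and its regularization are
$$
  h(\bc)=\sum_{i=1}^nc_i\ln\frac{x_i}{x_{i*}},\qquad
  h_\eps(\bc)=\sum_{i=1}^n(c_i+\eps)\ln(c_i+\eps)-c\ln c-\sum_{i=1}^nc_i\ln x_{i*}.
$$
For $\eps>0$, the function $h_\eps$ is smooth near $\Sigma$, and $h_\eps\to h$ uniformly on
$\Sigma$ as $\eps\to0$. At positive $\bc$, we have $h'(\bc)=\ln(\bx/\bx_*)$.

\begin{lemma}\label{lem.h}
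There exist $\eps_0\in(0,1)$ and $\kappa>0$ such that for $0<\eps\le\eps_0$,
$\bc\in\Sigma$, and $\bxi\in V$,
\begin{equation}\label{2.coerc}
  \langle h_\eps''(\bc)\bxi,\bxi\rangle\ge\kappa|\bxi|^2,\qquad
  \langle h_\eps''(\bc)\bxi,\A(\bc)\bxi\rangle\ge\kappa|\bxi|^2.
\end{equation}
If $\bc$ is positive, the same inequalities hold for $h''(\bc)$, and $\A(\bc)$ is
self-adjoint for the inner product $\langle h''(\bc)\cdot,\cdot\rangle$ on $V$.
\end{lemma}

\begin{proof}
With $\bze=\A(\bc)\bxi$, the two quadratic forms equal
$$
  \sum_{i=1}^n\frac{\xi_i^2}{c_i+\eps}-\frac{\xi^2}{c}\qquad\mbox{and}\qquad
  \sum_{i=1}^n\frac{D_i\xi_i^2}{c_i+\eps}
  +\sum_{i=1}^n\frac{c_i}{c_i+\eps}\xi_i\langle\bm{b}_i,\bxi\rangle-\frac{\xi\zeta}{c}.
$$
If \eqref{2.coerc} fails, one of them has a nonpositive upper limit along sequences
$\eps_k\to0$, $\bc^k\to\bc$, $\bxi^k\to\bxi$ with $|\bxi^k|=1$. Let $U=\supp\bc$. In each
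form, all terms but the first sum are bounded. Thus $\supp\bxi\subset U$, and by
\eqref{2.flux}, $\bze=\A(\bc)\bxi\neq0$ is supported in $U$ as well. We drop the terms
$i\notin U$ from the first sum and pass to the limit. It follows that one of the numbers
$$
  \sum_{i\in U}\frac{\xi_i^2}{c_i}-\frac{\xi^2}{c},\qquad
  \sum_{i\in U}\frac{\xi_i\zeta_i}{c_i}-\frac{\xi\zeta}{c}
  =\frac1c\sum_{i\in U}\frac{\zeta_i}{x_i}(\xi_i-x_i\xi)
$$
is nonpositive. But the first is positive by the Cauchy--Schwarz inequality, as $\bxi$ is
not parallel to $\bc$, and the second is positive by \eqref{2.MS} and \eqref{2.sym}.
This proves \eqref{2.coerc}. For positive $\bc$, we may let $\eps\to0$, and the
self-adjointness is the symmetry of \eqref{2.sym}.
\end{proof}

For $\bq\in\Sigma$, we define
$g(\bc|\bq)=h_{\eps_0}(\bc)-h_{\eps_0}(\bq)-\langle h'_{\eps_0}(\bq),\bc-\bq\rangle$.
Then $g''=h''_{\eps_0}$ and
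\begin{equation}\label{2.g}
  \frac{\kappa}{2}|\bc-\bq|^2\le g(\bc|\bq)\le C|\bc-\bq|^2,\quad
  |g'(\bc|\bq)|\le C|\bc-\bq|\quad\mbox{for }\bc\in\Sigma.
\end{equation}

We turn to the reactions. Since nonzero stoichiometric coefficients are at least one,
$\bx^{\by_a}\le x_j$ for $j\in\supp\by_a$. Consequently, on $\Sigma$,
\begin{equation}\label{2.P}
  |R_i-P_i|\le Cc_i,\quad\mbox{where }
  P_i=\sum_{a:\,y_{i,a}=0}k^ay'_{i,a}\bx^{\by_a}\ge0.
\end{equation}
The next lemma collects known facts \cite{DJT20,HoJa72}.

\begin{lemma}\label{lem.reac}
{\rm (i)} The network is weakly reversible: for each $a$, a directed path of reactions
leads from $\by_a'$ to $\by_a$.

{\rm (ii)} For all $\bx\in(0,\infty)^n$, we have
$\langle\bR(\bx),\ln(\bx/\bx_*)\rangle\le0$, with equality if and only if
$\ln(\bx/\bx_*)\perp S$.

{\rm (iii)} If $\PP$ contains a positive vector, it contains exactly one positive
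$\bc_\infty$ such that $\ln(\bx_\infty/\bx_*)\perp S$. This is the only positive
equilibrium in $\PP$. It is complex balanced, and it is detailed balanced if $\bx_*$ is.
\end{lemma}

\begin{proof}
Condition \eqref{1.cb} means that, for every function $f$ on the complexes,
\begin{equation}\label{2.cb}
  \sum_{a=1}^Nk^a\bx_*^{\by_a}\big(f(\by'_a)-f(\by_a)\big)=0.
\end{equation}
If $f$ is the indicator function of the complexes that can be reached from a given one,
all terms are nonnegative and hence zero. This gives (i). With $f(\by)=(\bx/\bx_*)^{\by}$,
we find that
$$
  -\Big\langle\bR(\bx),\ln\frac{\bx}{\bx_*}\Big\rangle=\sum_{a=1}^Nk^a\bx_*^{\by_a}
  \Big(f(\by_a)\ln\frac{f(\by_a)}{f(\by_a')}-f(\by_a)+f(\by_a')\Big).
$$
Each term is nonnegative and vanishes only if $f(\by_a)=f(\by'_a)$, which shows (ii).

For (iii), minimize $h$ over the compact convex set $\PP$. At a point with a zero
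component, the derivative of $h$ in the direction of a positive point of $\PP$ is
$-\infty$. So a minimizer $\bc_\infty$ is positive and satisfies $h'(\bc_\infty)\perp S$.
By strict convexity, no other positive point of $\PP$ has this property, while by (ii)
every positive equilibrium has it. Finally, $(\bx_\infty/\bx_*)^{\by}$ takes the same value
at both ends of each reaction, so $\bx_\infty$ inherits the balance relations of $\bx_*$.
\end{proof}

In \cite{DJT20}, mass conservation is stated as $\langle\bm{M},\bR(\bx)\rangle=0$ for all
positive $\bx$. Choosing $x_i=x_{i*}e^{M_i}$ in (ii) shows that this is equivalent to
$S\subset V$.

\subsection{Entropy inequality}

Let $\bc$ be a weak solution, let $G$ be smooth near $\Sigma$, and let $\eta(z,t)$ be
smooth. Then $t\mapsto\int_\Omega\eta G(\bc)dz$ is locally absolutely continuous and
\begin{equation}\label{2.chain}
  \frac{d}{dt}\int_\Omega\eta G(\bc)dz+\int_\Omega\na(\eta G'(\bc)):\A(\bc)\na\bc\,dz
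  =\int_\Omega\big(G(\bc)\pa_t\eta+\eta\langle G'(\bc),\bR\rangle\big)dz.
\end{equation}
This follows by mollifying $\bc$ in time, which preserves the convex constraint
$\bc\in\Sigma$.

\begin{lemma}\label{lem.ent}
Every weak solution satisfies, for $0\le s\le t$,
\begin{equation}\label{2.ent}
  \int_\Omega h(\bc(t))dz+\kappa\int_s^t\|\na\bc\|_2^2\,d\tau\le\int_\Omega h(\bc(s))dz.
\end{equation}
In particular, $\int_0^\infty\|\na\bc\|_2^2\,dt\le C$.
\end{lemma}

\begin{proof}
We take $G=h_\eps$ and $\eta=1$ in \eqref{2.chain}. We have
$h_\eps'(\bc)=\ln(\bx^\eps/\bx_*)$ with $x_i^\eps=(c_i+\eps)/c$. Since $\bR$ is Lipschitz
continuous on bounded subsets of $[0,\infty)^n$, Lemma \ref{lem.reac}(ii) gives
$$
  \langle h'_\eps(\bc),\bR(\bx)\rangle
  \le\langle h_\eps'(\bc),\bR(\bx)-\bR(\bx^\eps)\rangle\le C\eps(1+|\ln\eps|).
$$
It remains to use \eqref{2.coerc} and to let $\eps\to0$.
\end{proof}

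\subsection{An $L^\infty$ estimate}

The following lemma on systems with constant coefficients is proved in Appendix
\ref{sec.lin}. We write $z=(z',z_d)$.

\begin{lemma}\label{lem.lin}
Let $\mathcal{G}=\{z_d>\phi(z')\}$, where $\phi$ is $L$-Lipschitz and $\phi(0)\le0$, and
let $\bq\in\Sigma$. Set $\mathcal{G}_r=(\mathcal{G}\cap B_r)\times(-r^2,0)$. Suppose that
$\bu:\mathcal{G}_{1/2}\to V$ satisfies $\bu$, $\na\bu\in L^2(\mathcal{G}_{1/2})$ and
\begin{equation}\label{2.lin}
  \int_{\mathcal{G}_{1/2}}\big(-\bu\,\pa_t\varphi+\A(\bq)\na\bu\,\na\varphi\big)dzdt=0
  \quad\mbox{for all }\varphi\in C_c^\infty\big(B_{1/2}\times(-\tfrac14,0)\big).
\end{equation}
Then $\operatorname{osc}_{\mathcal{G}_\theta}\bu\le
C_L\theta^\alpha\|\bu\|_{L^2(\mathcal{G}_{1/2})}$ for $0<\theta\le1/8$, where $C_L>0$ and
$\alpha>0$ depend only on $L$, $d$, $M_i$, and $D_{ij}$.
\end{lemma}

\begin{proposition}\label{prop.sup}
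There exist $C>0$ and $r_0\in(0,1]$ such that for every weak solution, all $\bq\in\Sigma$,
$0<r\le r_0$, and $t\ge r^2$,
\begin{equation}\label{2.sup}
  \|\bc(t)-\bq\|_\infty\le C\sup_{z\in\Omega}\,[\bc-\bq]_{Q_r(z,t)}
  +Cr\|\bR(\bx)\|_{L^\infty(\Omega\times(t-r^2,t))}.
\end{equation}
\end{proposition}

\begin{proof}
For $Q_r=Q_r(z,t)$, we set
$$
  \Phi(r)=[\bc-(\bc)_{Q_r}]_{Q_r},\qquad\Psi(r)=\Phi(r)+r\|\bR(\bx)\|_{L^\infty(Q_r)}.
$$
Let $L$ be a Lipschitz constant for a finite atlas of $\pa\Omega$. We fix
$\theta\in(0,1/8]$ such that $C_L\theta^\alpha|B_1|^{1/2}<1/4$.

{\em Step 1: Decay of the excess.} We claim that there is $r_0\in(0,1]$ such that
\begin{equation}\label{2.excess}
  r\le r_0,\quad\Psi(r)\le r_0\quad\Longrightarrow\quad\Psi(\theta r)\le\tfrac12\Psi(r).
\end{equation}
It is enough to obtain $\Phi(\theta r)\le\Psi(r)/4$. If no $r_0$ achieves this, there are
weak solutions $\bc^k$ and cylinders $Q_{r_k}(z_k,t_k)$ with $r_k\to0$,
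$\psi_k:=\Psi(r_k)\to0$, and $\Phi(\theta r_k)>\psi_k/4$. In particular, $\psi_k>0$. Let
$\bq_k\in\Sigma$ be the mean of $\bc^k$ over $Q_{r_k}(z_k,t_k)$ and set
$$
  \bu_k(z,t)=\psi_k^{-1}\big(\bc^k(z_k+r_kz,t_k+r_k^2t)-\bq_k\big).
$$
After passing to a subsequence and rotating, we have $\bq_k\to\bq$, and
$r_k^{-1}(\Omega-z_k)$ coincides in $B_1$ with $\mathcal{G}^k=\{z_d>\phi_k(z')\}$, where
$\phi_k$ is $L$-Lipschitz and $-1-L\le\phi_k(0)\le0$. (If the rescaled domain contains
$B_1$, take $\phi_k=-1$.) We may assume that $\phi_k\to\phi$ locally uniformly, and we
denote the limit domain by $\mathcal{G}$.

We have $\|\bu_k\|_{L^2(\mathcal{G}^k_1)}\le|B_1|^{1/2}$, and $\bu_k$ solves
$$
  \pa_t\bu_k-\diver\big(\A(\bq_k+\psi_k\bu_k)\na\bu_k\big)=\bm{f}_k,\quad|\bm{f}_k|\le r_k,
$$
in $\mathcal{G}^k_1$, with no flux through $\pa\mathcal{G}^k$. Let $\eta$ be a cutoff
function that equals one on $B_{1/2}\times(-1/4,0)$ and vanishes near the parabolic
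boundary of $B_1\times(-1,0)$. We apply the rescaled identity \eqref{2.chain} with $\eta^2$
and $G=\psi_k^{-2}g(\cdot|\bq_k)$. By \eqref{2.coerc}, \eqref{2.g}, and Young's inequality,
$$
  \sup_{-1<t<0}\int_{\mathcal{G}^k}\eta^2|\bu_k|^2dz
  +\int_{\mathcal{G}_1^k}\eta^2|\na\bu_k|^2dzdt
  \le C\int_{\mathcal{G}_1^k}\big(|\bu_k|^2+|\bm{f}_k|^2\big)dzdt\le C.
$$
The Sobolev constants of $\mathcal{G}^k$ depend only on $L$ and $d$. Hence $\bu_k$ is
bounded in $L^p(\mathcal{G}^k_{1/2})$ for some $p>2$. By the Aubin--Lions lemma, a
subsequence converges to some $\bu$ in $L^2(B\times(-1/4,0))$ for every ball $B$ compactly
contained in $\mathcal{G}\cap B_{1/2}$. These facts imply that, in
$L^2(B_{1/2}\times(-1/4,0))$,
$$
  1_{\mathcal{G}^k}\bu_k\to1_{\mathcal{G}}\bu\ \mbox{ strongly},\qquad
  1_{\mathcal{G}^k}\na\bu_k\rightharpoonup1_{\mathcal{G}}\na\bu\ \mbox{ weakly}.
$$
Since $\|\A(\bq_k+\psi_k\bu_k)-\A(\bq)\|_{L^2(\mathcal{G}^k_1)}\to0$, the limit solves
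\eqref{2.lin}. It also satisfies $\|\bu\|_{L^2(\mathcal{G}_{1/2})}\le|B_1|^{1/2}$ and
$[\bu-(\bu)_{\mathcal{G}_\theta}]_{\mathcal{G}_\theta}\ge1/4$. This contradicts Lemma
\ref{lem.lin} and the choice of $\theta$.

{\em Step 2: Iteration.} Let $(z,t)$ be a Lebesgue point of $\bc$ with respect to the
cylinders $Q_r$, and let $r\le r_0$, $r^2\le t$. If $\Psi(r)\le r_0$, then
\eqref{2.excess} yields $\Psi(\theta^jr)\le2^{-j}\Psi(r)$, so that
$$
  |\bc(z,t)-(\bc)_{Q_r}|\le\sum_{j=0}^\infty
  \big|(\bc)_{Q_{\theta^{j+1}r}}-(\bc)_{Q_{\theta^jr}}\big|
  \le C\sum_{j=0}^\infty\Phi(\theta^jr)\le C\Psi(r).
$$
If $\Psi(r)>r_0$, the resulting inequality holds because $\Sigma$ is bounded. As
$\Phi(r)+|(\bc)_{Q_r}-\bq|\le2[\bc-\bq]_{Q_r}$, we obtain \eqref{2.sup} for all $t$ outside
a null set that is independent of $r$ and $\bq$. For an exceptional $t$, we apply the
estimate at nonexceptional times $t_j\uparrow t$, with radii given by
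$t_j-r_j^2=t-r^2$, and use $\bc(t_j)\to\bc(t)$ in $L^2(\Omega)$.
\end{proof}

\begin{lemma}\label{lem.osc}
Every weak solution satisfies $\|\bc(t)-\overline{\bc}(t)\|_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $\bR$ is bounded, $|\overline{\bc}(s)-\overline{\bc}(t)|\le C|t-s|$. Estimate
\eqref{2.sup} with $\bq=\overline{\bc}(t)$ and the Poincar\'e inequality give
$$
  \|\bc(t)-\overline{\bc}(t)\|_\infty
  \le C\bigg(r^{-d-2}\int_{t-r^2}^t\|\na\bc\|_2^2\,ds\bigg)^{1/2}+Cr.
$$
We let $t\to\infty$, using Lemma \ref{lem.ent}, and then $r\to0$.
\end{proof}


\section{Convergence to equilibrium}\label{sec.conv}

Throughout this section, $\bc$ is a weak solution. By \eqref{1.mean} and \eqref{2.P}, its
average is continuously differentiable and
\begin{equation}\label{3.mean}
  \frac{d\overline{c_i}}{dt}\ge-C\overline{c_i}+\overline{P_i}.
\end{equation}

\subsection{Lower and upper bounds for rare species}

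In the estimates of this subsection, the constants do not depend on the size $m$ of the
species under consideration.

\begin{lemma}[Lower bound]\label{lem.log}
Let $0\le s<s'\le s+1$, $m>0$, $K\ge1$, and $\sigma>0$. Suppose that
$\overline{c_i}(t)\ge m/K$ and $\|c_i(t)\|_2\le Km$ for $t\in[s,s']$. Then
$$
  \int_\Omega\ln\frac{c_i(t)}{m}dz\ge-C(K,\sigma)\quad\mbox{for }s+\sigma\le t\le s'.
$$
\end{lemma}

\begin{proof}
The set $\Omega_t=\{c_i(t)\ge m/(2K)\}$ satisfies $m/K\le m/(2K)+Km|\Omega_t|^{1/2}$, so
$|\Omega_t|\ge1/(4K^4)$. For $\eps>0$, let $v=-\ln(2K(c_i+\eps)/m)$. Since $v\le0$ on
$\Omega_t$, the Poincar\'e inequality gives
$$
  |\Omega_t|\,(\overline{v}^{\,+})^2\le\|v-\overline{v}\|_2^2\le C\|\na v\|_2^2,
$$
where $\overline{v}^{\,+}=\max\{\overline{v},0\}$. We infer from \eqref{2.chain},
\eqref{2.flux}, and $R_i\ge-Cc_i$ that
$$
  \frac{d\overline{v}}{dt}\le-D_0\|\na v\|_2^2+C\|\na v\|_2\|\na\bc\|_2+C
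  \le-\gamma(\overline{v}^{\,+})^2+C_1\big(1+\|\na\bc\|_2^2\big),
$$
with $\gamma=\gamma(K)>0$. By Lemma \ref{lem.ent}, the function
$\Gamma(t)=C_1\int_s^t(1+\|\na\bc\|_2^2)d\tau$ satisfies $0\le\Gamma\le C$ on $[s,s']$.
Now $Z=\overline{v}-\Gamma$ obeys $dZ/dt\le-\gamma(Z^+)^2$, and hence
$Z(t)\le1/(\gamma(t-s))$. The claim follows by monotone convergence as $\eps\to0$.
\end{proof}

\begin{lemma}[Species that appear]\label{lem.pos}
Let $I=I(\overline{\bc^0})$. Then $c_i\equiv0$ for $i\notin I$, and $\overline{c_i}(t)>0$
for $i\in I$ and $t>0$.
\end{lemma}

\begin{proof}
If $i\notin I$, then by \eqref{1.closed}, each monomial in $P_i$ contains some $x_j$ with
$j\notin I$. Thus $w=\sum_{i\notin I}\overline{c_i}$ satisfies $dw/dt\le Cw$ and $w(0)=0$,
so it vanishes.

Let $I'$ be the set of all $i$ such that $\overline{c_i}(t)>0$ for every $t>0$. By
\eqref{3.mean}, it contains $\supp\overline{\bc^0}$. Lemma \ref{lem.log}, applied on
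compact subintervals of $(0,\infty)$, shows that $c_i(t)>0$ a.e.\ in $\Omega$ for $i\in I'$
and $t>0$. If $\supp\by_a\subset I'$ and $i\in\supp\by_a'\setminus\supp\by_a$, it follows
that $\overline{P_i}(t)>0$ for $t>0$, and \eqref{3.mean} gives $i\in I'$. So $I'$
satisfies \eqref{1.closed}, and $I\subset I'$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem.Lp}
For every integer $p\ge2$, there is $\delta_p>0$ with the following property. Let
$0\le s<s'\le s+1$ and suppose that $|\bc-\bq|\le\delta_p$ in $\Omega\times(s,s')$ for some
$\bq\in\Sigma$. Let $U\subset\{1,\ldots,n\}$, $w=\sum_{i\in U}c_i$, $m>0$, $K\ge1$, and
assume that $\overline{w}(s)\le Km$ and
$$
  R_i\le Kw+f\ \mbox{ for }i\in U,\qquad f\ge0,\qquad\|f(t)\|_p\le Km
$$
for $t\in(s,s')$. Then $\|w(t)\|_p\le C(p,K,\sigma)m$ for all $\sigma>0$ and
$s+\sigma\le t\le s'$.
\end{lemma}

\begin{proof}
We introduce the weight $\psi(\bc)=1+\Lambda g(\bc|\bq)$, where $\Lambda=\Lambda(p)$ is
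chosen below. Given $\Lambda$, we use \eqref{2.g} to fix $\delta_p$ such that
$1\le\psi\le2$ and $|\psi'|\le1$ whenever $|\bc-\bq|\le\delta_p$.

Let $i\in U$, $G=c_i^p\psi$, $X=c_i^{p/2-1}|\na c_i|$, and $W=c_i^{p/2}|\na\bc|$. We compute
\begin{align*}
  \na G'(\bc):\A\na\bc&=p(p-1)\psi c_i^{p-2}\na c_i\cdot(\A\na\bc)_i
  +pc_i^{p-1}\na\psi\cdot(\A\na\bc)_i\\
  &\phantom{xx}{}+pc_i^{p-1}\na c_i\cdot\sum_{j=1}^n\frac{\pa\psi}{\pa c_j}(\A\na\bc)_j
  +\Lambda c_i^p\,h''_{\eps_0}\na\bc:\A\na\bc.
\end{align*}
We insert \eqref{2.flux} into the first two terms and \eqref{2.coerc} into the last one.
This gives
$$
  \na G'(\bc):\A\na\bc\ge2D_0X^2-C_p(XW+W^2)+\Lambda\kappa W^2,
$$
where $C_p$ is independent of $\Lambda$. We choose $\Lambda$ so large that the right-hand
side is at least $D_0X^2$. For the reaction term, the boundedness of $\bR$ yields
$$
  \langle G'(\bc),\bR\rangle\le2pc_i^{p-1}(Kw+f)+Cc_i^p\le C(w^p+f^p).
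$$
By \eqref{2.chain}, the function $Y=\sum_{i\in U}\int_\Omega c_i^p\psi\,dz$ therefore
satisfies
\begin{equation}\label{3.Y}
  \frac{dY}{dt}+\frac1C\sum_{i\in U}\|c_i^{p/2}\|_{H^1(\Omega)}^2\le C(Y+m^p).
\end{equation}

Next, $d\overline{w}/dt\le nK(\overline{w}+m)$, so $\overline{w}\le Cm$ on $[s,s']$. Choose
$q>2$ such that $H^1(\Omega)\subset L^q(\Omega)$. Interpolating $L^p$ between $L^1$ and
$L^{pq/2}$, we find $\vartheta\in(0,1)$ with
$$
  \|c_i\|_p^p\le Cm^{p(1-\vartheta)}\|c_i^{p/2}\|_{H^1(\Omega)}^{2\vartheta},\quad i\in U.
$$
Thus \eqref{3.Y} implies for $Z=Y/m^p$ that $dZ/dt\le C(1+Z)-Z^{1/\vartheta}/C$. Since
$1/\vartheta>1$, it follows that $Z(t)\le C(1+(t-s)^{-\vartheta/(1-\vartheta)})$,
whatever the value of $Z(s)$.
\end{proof}

\subsection{Comparison of the reaction rates}

We can now prove the central estimate.

\begin{proposition}\label{prop.harnack}
Let $\overline{\bc^0}$ be generating. Then \eqref{1.harnack} holds for some $T>0$ and
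$K\ge1$.
\end{proposition}

\begin{proof}
{\em Step 1: Setting.} Let $\ell\ge2$ be an integer with $\sum_iy_{i,a}\le\ell$ for all
$a$. We set $p_k=\ell^{n+1-k}$ for $k=1,\ldots,n$ and $\delta=\min_k\delta_{p_k}$. By Lemma
\ref{lem.osc} and the Lipschitz continuity of $\overline{\bc}$, there are
$0<\sigma\le1/(2n)$ and $T\ge2$ such that for every $t_*\ge T$,
$$
  |\bc-\overline{\bc}(t_*)|\le\delta\quad\mbox{in }\Omega\times(t_*-2n\sigma,t_*).
$$
We fix $t_*\ge T$ and put $s_k=t_*-2(n-k)\sigma$ for $k=0,\ldots,n$. All constants below
are independent of $t_*$.

We will construct distinct indices $i_1,\ldots,i_n$ and numbers $m_{i_k}>0$ such that
\begin{equation}\label{3.ind}
  \|c_{i_k}(t)\|_{p_k}\le Cm_{i_k},\quad\int_\Omega\ln\frac{c_{i_k}(t)}{m_{i_k}}dz\ge-C
  \quad\mbox{for }t\in[s_k,t_*].
\end{equation}
Let us first record a consequence. Suppose that \eqref{3.ind} holds for $i_1,\ldots,i_k$
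and that $\supp\by_a\subset\{i_1,\ldots,i_k\}$. Since $x_i$ is comparable to $c_i$, the
inequalities of H\"older and Jensen give, on $[s_k,t_*]$,
\begin{equation}\label{3.mono}
\begin{aligned}
  \|\bx^{\by_a}\|_{p_k/\ell}&\le\prod_{i\in\supp\by_a}\|x_i\|_{p_k}^{y_{i,a}}
  \le C\bm{m}^{\by_a},\\
  \overline{\bx^{\by_a}}&\ge\exp\bigg(\sum_{i\in\supp\by_a}y_{i,a}\overline{\ln x_i}\bigg)
  \ge\frac1C\bm{m}^{\by_a}.
\end{aligned}
\end{equation}
Here $\bm{m}^{\by_a}$ involves only numbers that have already been defined.

{\em Step 2: Selection of the next species.} Let $1\le k\le n$ and suppose that
$i_1,\ldots,i_{k-1}$ have been constructed. Let $U$ be the set of the remaining indices,
$w=\sum_{i\in U}c_i$, and
$$
  \mathcal{R}=\{a:\supp\by_a\cap U=\emptyset,\ \supp\by_a'\cap U\neq\emptyset\}.
$$
For $k=1$, this set is empty, since mass conservation and $\by_a\neq\by'_a$ exclude
$\by_a=0$. Let $m$ be the largest of the numbers
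$$
  \overline{c_i}(s_{k-1})\quad(i\in U),\qquad\bm{m}^{\by_a}\quad(a\in\mathcal{R}).
$$
By Lemma \ref{lem.pos}, $m>0$.

For $i\in U$, each monomial in $P_i$ either contains some $x_j$ with $j\in U$ or belongs
to a reaction in $\mathcal{R}$. Thus $R_i\le Cw+f$ with
$f=C\sum_{a\in\mathcal{R}}\bx^{\by_a}$. Estimate \eqref{3.mono} at level $k-1$ gives
$\|f\|_{p_k}\le Cm$ on $[s_{k-1},t_*]$. As $\overline{w}(s_{k-1})\le nm$, Lemma
\ref{lem.Lp} shows that
\begin{equation}\label{3.up}
  \|w(t)\|_{p_k}\le Cm\quad\mbox{for }t\in[s_{k-1}+\sigma,t_*].
\end{equation}

If $m=\overline{c_i}(s_{k-1})$ for some $i\in U$, we take $i_k=i$. Otherwise,
$m=\bm{m}^{\by_a}$ for some $a\in\mathcal{R}$, and we take any $i_k\in U\cap\supp\by_a'$.
In the latter case, $y_{i_k,a}=0$, so \eqref{3.mono} yields
$\overline{P_{i_k}}\ge k^a\overline{\bx^{\by_a}}\ge m/C$ on $[s_{k-1},t_*]$. In both cases,
integration of \eqref{3.mean} leads to
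\begin{equation}\label{3.low}
  \overline{c_{i_k}}(t)\ge m/C\quad\mbox{for }t\in[s_{k-1}+\sigma,t_*].
\end{equation}
By \eqref{3.up}, \eqref{3.low}, and $p_k\ge2$, Lemma \ref{lem.log} applies to $c_{i_k}$ on
$[s_{k-1}+\sigma,t_*]$. Since $s_k=s_{k-1}+2\sigma$, we obtain \eqref{3.ind} with
$m_{i_k}=m$.

{\em Step 3: Conclusion.} After $n$ steps, \eqref{3.ind} holds for all species at time
$s_n=t_*$. By Jensen's inequality, $m_i/C\le\overline{c_i}(t_*)\le Cm_i$ for all $i$. By
\eqref{3.mono} with $k=n$ and $p_n/\ell=1$, we have
$\bm{m}^{\by_a}/C\le\overline{\bx^{\by_a}}(t_*)\le C\bm{m}^{\by_a}$ for all $a$. Together,
these bounds give \eqref{1.harnack} at $t=t_*$.
\end{proof}

\subsection{Persistence and convergence}

The following result on ordinary differential equations is due to Craciun \cite{Cra26}.
A proof by the method of \cite{OAI26} is given in Appendix \ref{sec.pers}.

\begin{proposition}\label{prop.pers}
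Let the network be weakly reversible and let $\bv\in C^1([T,\infty);(0,1]^n)$ solve
\begin{equation}\label{3.var}
  \frac{d\bv}{dt}=\sum_{a=1}^N\kappa_a(t)\bv^{\by_a}(\by'_a-\by_a),\quad
  K^{-1}\le\kappa_a(t)\le K,
\end{equation}
for some $K\ge1$. Then $\inf_{t\ge T}v_i(t)>0$ for $i=1,\ldots,n$.
\end{proposition}

\begin{proposition}\label{prop.conv}
If $\overline{\bc^0}$ is generating, then $\PP$ contains a positive equilibrium
$\bc_\infty$, and $\|\bc(t)-\bc_\infty\|_\infty\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.pos}, $\overline{\bc}(t)\in\PP$ is positive for $t>0$. So $\bc_\infty$
exists by Lemma \ref{lem.reac}, and we may take $\bx_*=\bx_\infty$. Then $h\ge0$ on
$\Sigma$, with equality only at $\bc_\infty$.

In view of \eqref{1.mean} and Proposition \ref{prop.harnack}, the function
$\bv=(\min_iM_i)\overline{\bc}$ satisfies the hypotheses of Proposition \ref{prop.pers}.
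Hence $\overline{\bc}(t)$ stays for $t\ge T$ in a compact set $\PP'\subset\PP$ of positive
vectors. On $\PP'$, the function $\mathcal{D}(\bq)=-\langle h'(\bq),\bR(\bx(\bq))\rangle$
is continuous, and by Lemma \ref{lem.reac}, it is positive except at $\bc_\infty$. Since
$h'$ is bounded on $\PP'$, Lemma \ref{lem.osc} gives
$$
  \frac{d}{dt}h(\overline{\bc})
  =\big\langle h'(\overline{\bc}),\overline{\bR(\bx)}\big\rangle
  =-\mathcal{D}(\overline{\bc})+o(1)\quad\mbox{as }t\to\infty.
$$
Given $\eps>0$, the right-hand side is bounded above by a negative constant whenever $t$
is large and $h(\overline{\bc}(t))\ge\eps$. Therefore, $h(\overline{\bc}(t))\le\eps$ for
all large $t$. This shows that $\overline{\bc}(t)\to\bc_\infty$, and Lemma \ref{lem.osc}
completes the proof.
\end{proof}

\subsection{The decay rate}

We fix a class $\PP$ with positive equilibrium $\bc_\infty$, take $\bx_*=\bx_\infty$, and
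write $\bu=\bc-\bc_\infty$. Constants may now depend on $\bc_\infty$. The elementary bounds
$$
  \frac12|\bx-\bx_\infty|^2\le\sum_{i=1}^nx_i\ln\frac{x_i}{x_{i\infty}}
  \le\sum_{i=1}^n\frac{(x_i-x_{i\infty})^2}{x_{i\infty}}
$$
show that $h(\bc)$ is comparable to $|\bu|^2$ on $\Sigma$. Thus \eqref{2.ent} implies that
\begin{equation}\label{3.stab}
  \|\bu(t)\|_2^2+\int_s^t\|\na\bu\|_2^2\,d\tau\le C\|\bu(s)\|_2^2,\quad0\le s\le t.
\end{equation}
The matrix $\HH$ in \eqref{1.HL} equals $h''(\bc_\infty)$, which is the derivative of
$\bc\mapsto\ln\bx$ at $\bc_\infty$. Therefore, on $\Sigma$,
\begin{equation}\label{3.taylor}
  |\bR(\bx)+\LL\bu|\le C|\bu|^2,\qquad|\A(\bc)-\A(\bc_\infty)|\le C|\bu|.
\end{equation}
We write $(\cdot,\cdot)_\HH=\langle\HH\cdot,\cdot\rangle$; this is an inner product on $V$.

\begin{lemma}\label{lem.gap}
There is $\kappa_1>0$ such that
\begin{equation}\label{3.K}
  (\bxi,\KK_j\bxi)_\HH\ge\kappa_1(1+\mu_j)|\bxi|^2\quad\mbox{for }j\ge0,\ \bxi\in V_j.
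\end{equation}
The infimum in \eqref{1.gap} is positive and is attained. Under detailed balance, all
$\KK_j$ are self-adjoint for $(\cdot,\cdot)_\HH$, and the infimum is attained for $j=0$ or
$j=1$.
\end{lemma}

\begin{proof}
Note that $\LL$ maps into $S$, so $\KK_j$ maps $V_j$ into itself. Identity \eqref{2.cb}
with $f(\by)=\langle\by,\HH\bxi\rangle^2$ gives
$$
  (\bxi,\LL\bxi)_\HH
  =\frac12\sum_{a=1}^Nk^a\bx_\infty^{\by_a}\langle\by_a-\by'_a,\HH\bxi\rangle^2\ge0.
$$
If this vanishes for some $\bxi\in S$, then $\HH\bxi\perp S$ and hence $\bxi=0$. Together
with Lemma \ref{lem.h}, this proves \eqref{3.K}. It follows that the eigenvalues of $\KK_j$
have real part at least $(1+\mu_j)/C$, which yields the second claim. Under detailed
balance, pairing each reaction with its reverse gives
$\LL\bxi=\frac12\sum_ak^a\bx_\infty^{\by_a}(\by_a-\by_a',\bxi)_\HH(\by_a-\by_a')$. So $\LL$
is self-adjoint, as is $\A(\bc_\infty)$, and $\KK_j\ge\KK_1$ for $j\ge1$.
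\end{proof}

Let $(e_j)_{j\ge0}$ be an orthonormal basis of $L^2(\Omega)$ consisting of Neumann
eigenfunctions, with $e_0=1$. If $\overline{\bc^0}\in\PP$, the coefficients
$\bu_j=\int_\Omega\bu e_jdz$ lie in $V_j$ and satisfy
\begin{equation}\label{3.modes}
  \frac{d\bu_j}{dt}+\KK_j\bu_j=\bm{N}_j:=\int_\Omega\Big((\bR+\LL\bu)e_j
  -\big(\A(\bc)-\A(\bc_\infty)\big)\na\bu\,\na e_j\Big)dz\in V_j.
\end{equation}
The functions $(1+\mu_j)^{-1/2}e_j$ form an orthonormal basis of $H^1(\Omega)$. Hence, by
\eqref{3.taylor},
\begin{equation}\label{3.N}
  \sum_{j\ge0}(1+\mu_j)|\bu_j|^2=\|\bu\|_{H^1}^2,\qquad
  \sum_{j\ge0}\frac{|\bm{N}_j|^2}{1+\mu_j}\le C\|\bu\|_\infty^2\|\bu\|_{H^1}^2.
\end{equation}

\begin{lemma}\label{lem.rate}
Let $\lambda$ be as in Theorem {\rm\ref{thm.main}(ii)}. There is $\delta>0$ such that every
weak solution with $\overline{\bc^0}\in\PP$ and $\|\bu(T)\|_2\le\delta$ for some $T\ge0$
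satisfies \eqref{1.decay} with $C=C(\lambda,T)$. If $\lambda<\lambda_*$, then also
\begin{equation}\label{3.H1}
  \int_0^\infty e^{2\lambda t}\|\bu\|_{H^1}^2dt\le C(\lambda,T)\|\bu(0)\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: Decay in $L^2$ for $\lambda<\lambda_*$.} There are $\gamma>0$ and inner
products $(\cdot,\cdot)_j$ on $V_j$, uniformly equivalent to the Euclidean one, such that
$$
  (\bxi,\KK_j\bxi)_j\ge\lambda(\bxi,\bxi)_j+\gamma(1+\mu_j)|\bxi|^2.
$$
Indeed, by \eqref{3.K}, we may take $(\cdot,\cdot)_\HH$ for all large $j$. For the finitely
many other $j$, we take $(\bxi,\bxi)_j=\int_0^\infty|e^{-s(\KK_j-\lambda)}\bxi|^2ds$, for
which $(\bxi,(\KK_j-\lambda)\bxi)_j=|\bxi|^2/2$. By \eqref{3.modes} and \eqref{3.N}, the
function $Y=\sum_j(\bu_j,\bu_j)_j$ is locally absolutely continuous and
$$
  \frac12\frac{dY}{dt}+\lambda Y+\big(\gamma-C_1\|\bu\|_\infty\big)\|\bu\|_{H^1}^2\le0.
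$$
For $t\ge T+1$ and $r\le r_0$, estimates \eqref{2.sup} and \eqref{3.stab} give
$\|\bu(t)\|_\infty\le C(r^{-d/2}\delta+r)$. Choosing first $r$ and then $\delta$ small, we
achieve $C_1\|\bu(t)\|_\infty\le\gamma/2$ for $t\ge T+1$. Using \eqref{3.stab} on
$[0,T+1]$, we obtain \eqref{3.H1} and
\begin{equation}\label{3.L2}
  \|\bu(t)\|_2\le C(\lambda,T)e^{-\lambda t}\|\bu(0)\|_2,\quad t\ge0.
\end{equation}

{\em Step 2: From $L^2$ to $L^\infty$.} We show that \eqref{3.L2}, for any $\lambda>0$,
implies \eqref{1.decay}. Let $\chi(t)=\min\{1,t\}^{d/4}e^{\lambda t}$ and
$B=\sup_{0<t\le t_1}\chi(t)\|\bu(t)\|_\infty$, which is finite for every $t_1>0$. We apply
\eqref{2.sup} with $\bq=\bc_\infty$ and $r=\rho\min\{1,t\}^{1/2}$, where
$\rho\le\min\{r_0,1/2\}$. For $s\in(t-r^2,t)$, we have $\chi(t)\le2^{d/4}e^\lambda\chi(s)$.
Since $|\bR|\le C|\bu|$, it follows that
$$
  B\le C(\lambda,T)\rho^{-d/2}\|\bu(0)\|_2+C(\lambda)\rho B.
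$$
For small $\rho$, the last term is absorbed, and we let $t_1\to\infty$.

{\em Step 3: The case $\lambda=\lambda_*$ under detailed balance.} We take the number
$\delta$ belonging to $\lambda_*/2$. By the previous steps,
$\|\bu(t)\|_\infty\le C(T)e^{-\lambda_*t/2}$ for $t\ge1$. Let now
$Y=\sum_j(\bu_j,\bu_j)_\HH$ and $Z=\sum_j(\bu_j,\KK_j\bu_j)_\HH$. Lemma \ref{lem.gap} gives
$Z\ge\lambda_*Y$ and $Z\ge\kappa_1\|\bu\|_{H^1}^2$. Hence, after a time that depends on the
solution only through $T$,
$$
  \frac12\frac{dY}{dt}\le-\big(1-C\|\bu\|_\infty\big)Z
  \le-\lambda_*\big(1-C\|\bu\|_\infty\big)Y.
$$
Since $\int_0^\infty\|\bu\|_\infty dt\le C(T)$, we obtain \eqref{3.L2} with
$\lambda=\lambda_*$, and Step 2 applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

{\em Step 1: The estimate in part {\rm(ii)}.} If $\overline{\bc^0}$ is generating,
Proposition \ref{prop.conv} shows that the hypothesis of Lemma \ref{lem.rate} holds for
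some $T$. This gives \eqref{1.decay}.

{\em Step 2: Part {\rm(i)}.} Let $I=I(\overline{\bc^0})$. By Lemma \ref{lem.pos}, the
species outside $I$ vanish identically. By \eqref{1.closed} and weak reversibility,
$\supp\by_a\subset I$ if and only if $\supp\by'_a\subset I$. The reactions with this
property therefore form a network that satisfies \eqref{A2} with the vector
$(x_{i*})_{i\in I}$. All other reactions have rate zero at states supported in $I$. If $I$
has one element, the reduced network is empty by mass conservation, and $\bc$ is a constant
equilibrium. Otherwise, \eqref{2.MS} and \eqref{2.flux} show that $(c_i)_{i\in I}$ is a weak
solution to the reduced system, and its initial average is generating for that system. By
Step 1, it converges exponentially in $L^\infty(\Omega)$ to the positive equilibrium of its
class. Extended by zero, this equilibrium lies in $\PP$, satisfies \eqref{1.cb}, and has
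support $I$.

{\em Step 3: Uniformity in part {\rm(ii)}.} By Lemma \ref{lem.rate}, it suffices to find
$T$ such that $\|\bu(T)\|_2\le\delta$ for all weak solutions with
$\overline{\bc^0}\in\mathcal{K}$. Suppose that there is none. Then there are such solutions
$\bc^k$ with $\|\bc^k(k)-\bc_\infty\|_2>\delta$, and \eqref{3.stab} gives
$\|\bc^k(t)-\bc_\infty\|_2\ge\delta/C$ for $t\le k$. By Lemma \ref{lem.ent} and the
equation, $\bc^k$ is bounded in $L^2(0,t_1;H^1(\Omega))\cap H^1(0,t_1;H^1(\Omega)')$ for
every $t_1$. A subsequence converges weakly in these spaces and, by the Aubin--Lions lemma,
almost everywhere. Since $\A$ and $\bR$ are bounded and continuous, the limit $\bc$ is a
weak solution with initial datum $\bc(0)$. The averages $\overline{\bc^k}$ are uniformly
Lipschitz continuous and so converge locally uniformly. Thus
$\overline{\bc}(0)\in\mathcal{K}$, while $\|\bc(t)-\bc_\infty\|_2\ge\delta/C$ for almost
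all $t$. This contradicts Proposition \ref{prop.conv}.

If some $\bq\in\PP$ is not generating, part (i) with $\bc^0=\bq$ provides a boundary
equilibrium in $\PP$. So if there is none, $\mathcal{K}=\PP$ is admissible.

{\em Step 4: Part {\rm(iii)}.} Choose $j$ and an eigenvalue $\sigma$ of $\KK_j$ with
$\operatorname{Re}\sigma=\lambda_*$. There are a real-linear map $l:V_j\to\mathbb{C}$ with
$l\circ\KK_j=\sigma l$ and a vector $\bxi\in V_j$ with $l(\bxi)=1$. The eigenfunction $e_j$
is bounded, by the elliptic estimates recalled in Appendix \ref{sec.lin}. Thus, for small
$\eps>0$, the datum $\bc^0=\bc_\infty+\eps\bxi e_j$ is positive, takes values in $\Sigma$,
and has its average in $\PP$. For any corresponding weak solution, \eqref{3.modes} and
\eqref{3.taylor} yield
$$
  e^{\sigma t}l(\bu_j(t))=\eps+\int_0^te^{\sigma s}l(\bm{N}_j)ds,\qquad
  |\bm{N}_j|\le C\|f\bu\|_2\|\bu\|_{H^1},
$$
where $f=|e_j|+|\na e_j|\in L^2(\Omega)$. For small $\eps$, Lemma \ref{lem.rate} applies
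with $T=0$ and $\lambda=3\lambda_*/4$. For $s\ge1$, it gives
$\|f\bu(s)\|_2\le C\eps e^{-\lambda s}$, and then \eqref{3.H1} shows that
$\int_1^\infty e^{\lambda_*s}|\bm{N}_j|ds\le C\eps^2$. For $s\le1$, we use
$$
  \|f\bu(s)\|_2\le\eps^{-1/2}\|\bu(s)\|_2+C\|f1_{\{f>\eps^{-1/2}\}}\|_2,
$$
which tends to zero with $\eps$, uniformly in $s$ and in the solution. By \eqref{3.H1},
$\int_0^1|\bm{N}_j|ds=o(\eps)$. We conclude that
$e^{\lambda_*t}|l(\bu_j(t))|\ge\eps/2$ for all $t$ if $\eps$ is small enough. Since
$|\bu_j|\le\|\bu\|_2$, the theorem is proved. \qed


\section{Example: an autocatalytic reaction}\label{sec.exam}

Let the association reaction studied in \cite[Section 4]{DJT20} be catalyzed by its
product:
$$
  A_1+A_2+A_3\leftrightharpoons2A_3,\qquad M_3=M_1+M_2.
$$
With unit rate constants, $\bR(\bx)=x_3(x_1x_2-x_3)\bv$, where $\bv=(-1,-1,1)^\top$. The
system is detailed balanced. The classes that contain positive vectors are
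$$
  \PP=\{\bq\in[0,\infty)^3:q_1+q_3=m_1,\ q_2+q_3=m_2\},\quad m_1,m_2>0,\quad
  M_1m_1+M_2m_2=1.
$$
Each of them contains the boundary equilibrium $(m_1,m_2,0)$, so the decay theorem of
\cite{DJT20} applies to none of them.

A vector $\bq\in\PP$ is generating exactly when $q_3>0$. If $c_3^0\equiv0$, Theorem
\ref{thm.main} shows that every weak solution converges to $(m_1,m_2,0)$. In all other
cases, however small or localized $c_3^0$ is, every weak solution satisfies
$\|\bc(t)-\bc_\infty\|_\infty\le Ce^{-\lambda_*t}$. Here
$\LL\bxi=x_{3\infty}^2(\bv,\bxi)_\HH\bv$, and $\lambda_*=\min\{\lambda_0,\lambda_1\}$, where
$$
  \lambda_0=x_{3\infty}^2\bigg(\frac1{c_{1\infty}}+\frac1{c_{2\infty}}
  +\frac1{c_{3\infty}}-\frac1{c_\infty}\bigg)
$$
and $\lambda_1$ is the smaller eigenvalue of the $2\times2$ matrix $\KK_1$. For instance, if
all diffusivities equal $D$, then $\A=D\operatorname{Id}$ and $\lambda_1=\mu_1D$.

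A spatially constant solution that starts close enough to $(m_1,m_2,0)$ remains near this
point for an arbitrarily long time. The constant in \eqref{1.decay} is therefore not
uniform over all generating vectors of $\PP$. The same argument applies to any boundary
equilibrium of any network.


\begin{appendix}

\section{Proof of Lemma \ref{lem.lin}}\label{sec.lin}

Let $\A=\A(\bq)$ and $\mathbb{B}=h''_{\eps_0}(\bq)$. The norms of $\A$, $\A^{-1}$, and
$\mathbb{B}$ are bounded uniformly in $\bq\in\Sigma$. By a one-sided mollification in time,
we may assume that $\bu$ is smooth in $t$ with values in $H^1(\mathcal{G}\cap B_{1/2})$.

{\em Step 1: Time derivatives.} Let $\eta$ be a cutoff function that vanishes near the
parabolic boundary of $B_{1/2}\times(-1/4,0)$. Testing the system with
$\eta^2\mathbb{B}\bu$ and using \eqref{2.coerc}, we find that
$$
  \sup_t\int_{\mathcal{G}}\eta^2|\bu|^2dz+\int_{\mathcal{G}_{1/2}}\eta^2|\na\bu|^2dzdt
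  \le C\int_{\mathcal{G}_{1/2}}\big(|\na\eta|^2+|\eta\pa_t\eta|\big)|\bu|^2dzdt.
$$
Applying $\A^{-1}$ to \eqref{2.lin} shows that
\begin{equation}\label{a.ell}
  \Delta\bu=\A^{-1}\pa_t\bu
\end{equation}
in the weak sense, with homogeneous Neumann conditions on $\pa\mathcal{G}$ for each
component. By \eqref{2.coerc}, $\langle\mathbb{B}\bxi,\A^{-1}\bxi\rangle\ge|\bxi|^2/C$ on
$V$. Testing \eqref{a.ell} with $\eta^2\mathbb{B}\pa_t\bu$ therefore gives
$$
  \int_{\mathcal{G}_{1/2}}\eta^2|\pa_t\bu|^2dzdt
  \le C\int_{\mathcal{G}_{1/2}}\big(|\na\eta|^2+|\eta\pa_t\eta|\big)|\na\bu|^2dzdt.
$$
All time derivatives of $\bu$ solve the same problem. Alternating the two estimates on
nested cylinders, we obtain
\begin{equation}\label{a.time}
  \sup_{-1/16<t<0}\|\pa_t^j\bu(t)\|_{L^2(\mathcal{G}\cap B_{1/4})}
  \le C_j\|\bu\|_{L^2(\mathcal{G}_{1/2})},\quad j\ge0.
\end{equation}

{\em Step 2: Elliptic estimates.} Let $w\in H^1(\mathcal{G}\cap B_r)$ be a scalar weak
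solution to $\Delta w=f$ with homogeneous Neumann conditions on $\pa\mathcal{G}\cap B_r$,
and let $r'<r$. For $2\le p<p'<\infty$ with $1/p-1/p'<2/d$, it holds that
$$
  \|w\|_{L^{p'}(\mathcal{G}\cap B_{r'})}
  \le C\big(\|w\|_{L^2(\mathcal{G}\cap B_r)}+\|f\|_{L^p(\mathcal{G}\cap B_r)}\big).
$$
If $p\ge2$ and $p>d/2$, the same bound holds for the $C^\alpha$ norm with some $\alpha>0$.
The constants depend only on $d$, $L$, the exponents, and the radii. Indeed, the change of
variables $z\mapsto(z',z_d-\phi(z'))$ and an even reflection lead to a uniformly elliptic
scalar equation in divergence form with bounded measurable coefficients. For such
equations, these are the interior estimates of De Giorgi, Nash, and Stampacchia; see
\cite{Sta65} and \cite[Theorem 8.24]{GiTr01}.

For fixed $t$, we apply these estimates to the components of
$\Delta\pa_t^j\bu=\A^{-1}\pa_t^{j+1}\bu$, starting from \eqref{a.time}. After a number of
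steps that depends only on $d$, we find that $\bu(t)$ and $\pa_t\bu(t)$ are bounded in
$C^\alpha(\mathcal{G}\cap B_{1/8})$ by $C\|\bu\|_{L^2(\mathcal{G}_{1/2})}$, uniformly for
$-1/16<t<0$. The oscillation estimate follows. \qed


\section{Proof of Proposition \ref{prop.pers}}\label{sec.pers}

The method of this appendix is taken from \cite{OAI26}. One constructs a minimum of
finitely many affine functions whose active slopes approximate the exponents of the state,
within a tolerance that may depend discontinuously on the slope. We shorten the induction
of \cite{OAI26} by ordering the coordinates, and we check that variable rate coefficients
cause no difficulty.

For $\alpha\in[0,1]$, let $\Delta_m(\alpha)=\{\br\in\R^m:\alpha\le r_1\le\cdots\le r_m\le1\}$.
We write $\eps^{\bp}=(\eps^{p_1},\ldots,\eps^{p_m})$ and $\bm{1}=(1,\ldots,1)$.

\begin{lemma}\label{lem.label}
Let $m\ge0$, $\alpha\in[0,1]$, and let $\omega:\Delta_m(\alpha)\to(0,\infty)$ be any
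function. There are a finite set $\FF\subset\Delta_m(\alpha)$ containing $\alpha\bm{1}$, a
number $\gamma>0$, and functions $\beta_{\br}(\eps)=O(\eps^{\alpha+\gamma})$ for
$\br\in\FF$, with $\beta_{\alpha\bm{1}}=0$, such that the following holds for all
sufficiently small $\eps>0$. If $\bp\in\Delta_m(0)$ and $\br$ minimizes
$\langle\br,\eps^{\bp}\rangle+\beta_{\br}(\eps)$ over $\FF$, then
$$
  \big|\max\{p_i,\alpha\}-r_i\big|\le\omega(\br),\quad i=1,\ldots,m.
$$
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $m\ge1$. For each $t\in[\alpha,1]$,
we apply the induction hypothesis on $\Delta_{m-1}(t)$ with the tolerance
$\frac12\omega(t,\cdot)$. This gives $\FF_t$, $\gamma_t$, and $\beta^t$. We write the
elements of $\FF_t$ as $\br'=(r_2,\ldots,r_m)$ and set
$$
  G_t=\min_{\br'\in\FF_t}\bigg(\sum_{i=2}^m(r_i-t)\eps^{p_i}+\beta^t_{\br'}(\eps)\bigg).
$$
Since $t\bm{1}\in\FF_t$ and $r_i\ge t$, we have $-C_t\eps^{t+\gamma_t}\le G_t\le0$,
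uniformly in $\bp$. We choose $\eta(t)>0$ smaller than $\gamma_t$ and smaller than
$\frac12\omega(t,\br')$ for all $\br'\in\FF_t$.

There is a chain $\alpha=t_1<\cdots<t_J=1$ with $t_{j+1}-t_j<\eta(t_j)+\eta(t_{j+1})$.
Indeed, let $s$ be the supremum of the points of $[\alpha,1]$ that can be reached from
$\alpha$ by such steps. Since $\eta(s)>0$, the point $s$ can be reached, and if $s<1$, so can
a larger point. We choose $s_j\in(t_j,t_{j+1})$ with $s_j-t_j<\eta(t_j)$ and
$t_{j+1}-s_j<\eta(t_{j+1})$, and we define
$$
  \FF=\{(t_j,\br'):1\le j\le J,\ \br'\in\FF_{t_j}\},\qquad
  \beta_{(t_j,\br')}=\beta^{t_j}_{\br'}-\sum_{l<j}(t_{l+1}-t_l)\eps^{s_l}.
$$
These functions are $O(\eps^{\alpha+\gamma})$ for some $\gamma>0$, and
$\beta_{\alpha\bm{1}}=0$.

Let $\tau=\sum_i\eps^{p_i}$, so that $\eps^{p_1}\le\tau\le m\eps^{p_1}$. The minimum of
$\langle\br,\eps^{\bp}\rangle+\beta_{\br}$ over the elements of $\FF$ with $r_1=t_j$ is
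$F_j=t_j\tau-\sum_{l<j}(t_{l+1}-t_l)\eps^{s_l}+G_{t_j}$. Therefore, uniformly in $\bp$,
$$
  F_{j+1}-F_j=(t_{j+1}-t_j)(\tau-\eps^{s_j})+o(\eps^{s_j}).
$$
Let $\br=(t_j,\br')$ be a minimizer and let $\eps$ be small. Then $\tau\ge\eps^{s_j}/2$ if
$j<J$, and $\tau\le2\eps^{s_{j-1}}$ if $j>1$. These inequalities give $p_1\le s_j+o(1)$ and
$p_1\ge s_{j-1}-o(1)$, respectively. Together with $t_1\le\max\{p_1,\alpha\}\le t_J$, this
shows that
$$
  \big|\max\{p_1,\alpha\}-t_j\big|\le\eta(t_j)\le\tfrac12\omega(\br).
$$
For $i\ge2$, we have $p_i\ge p_1$ and hence
$0\le\max\{p_i,t_j\}-\max\{p_i,\alpha\}\le\frac12\omega(\br)$. Moreover, $\br'$ is a
minimizer within $\FF_{t_j}$, so $|\max\{p_i,t_j\}-r_i|\le\frac12\omega(\br)$ by the
induction hypothesis. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.pers}]
We may assume that $N\ge1$. Let $\mathcal{W}$ be the finite set of all differences of two
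complexes and of all their coordinate permutations. Let $\omega(\br)$ be the minimum of
$1/2$ and of the numbers
$$
  \frac{|\langle\br,\bm{w}\rangle|}{2\sum_i|w_i|},\quad\mbox{where }\bm{w}\in\mathcal{W},\
  \langle\br,\bm{w}\rangle\neq0.
$$
This function is positive and invariant under permutations. We apply Lemma \ref{lem.label}
with $m=n$ and $\alpha=0$, and we add to $\FF$ all permutations of its elements, with the
same functions $\beta_{\br}$. Set
$$
  F(\bv)=\min_{\br\in\FF}\big(\langle\br,\bv\rangle+\beta_{\br}(\eps)\big).
$$
Since $0\in\FF$ and $\beta_0=0$, we have $F\le0$.

Let $\br$ be a minimizer at $\bv=\eps^{\bp}$, where $\bp\in[0,1]^n$. Then
$(r_i-r_j)(p_i-p_j)\ge0$ for all $i$ and $j$, since otherwise exchanging $r_i$ and $r_j$
would lower the value. So one permutation orders both $\br$ and $\bp$, and Lemma
\ref{lem.label} gives $\max_i|p_i-r_i|\le\omega(\br)$. Let $\gamma_0>0$ be such that
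$2\gamma_0$ is a lower bound for the finitely many nonzero numbers
$|\langle\br,\bm{w}\rangle|$ with $\br\in\FF$, $\bm{w}\in\mathcal{W}$. It does not depend on
$\eps$. By the definition of $\omega$, any two complexes satisfy
\begin{equation}\label{b.dom}
  \langle\br,\by-\widetilde{\by}\rangle>0\quad\Longrightarrow\quad
  \langle\bp,\by-\widetilde{\by}\rangle\ge\gamma_0\quad\Longrightarrow\quad
  \bv^{\by}\le\eps^{\gamma_0}\bv^{\widetilde{\by}}.
\end{equation}

Now suppose that $\bv(t)\in[\eps,1]^n$, and let $\br$ be any minimizer at $\bv(t)$.
Consider a reaction $a$ that contributes a negative term to $\langle\br,d\bv/dt\rangle$ in
\eqref{3.var}, i.e.\ $\langle\br,\by_a'\rangle<\langle\br,\by_a\rangle$. A path from
$\by'_a$ to $\by_a$ contains a reaction $b$ with
$$
  \langle\br,\by_b\rangle<\langle\br,\by_a\rangle\le\langle\br,\by_b'\rangle.
$$
The term of $b$ is at least $\gamma_0K^{-1}\bv^{\by_b}$. By \eqref{b.dom}, the term of $a$
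has modulus at most $CK\eps^{\gamma_0}\bv^{\by_b}$. If $\eps$ is small, the modulus of each
negative term is thus at most $1/N$ times the largest positive term, and
$\langle\br,d\bv/dt\rangle\ge0$. The right derivative of $F(\bv(t))$ is the minimum of these
quantities over the minimizers. Hence $F(\bv(t))$ is nondecreasing as long as
$\bv(t)\in[\eps,1]^n$.

Finally, $\bv(T)$ is positive and $\beta_{\br}(\eps)\to0$ as $\eps\to0$. We may therefore
fix $\eps$ so small that, in addition, $\bv(T)\in(\eps,1]^n$ and $F(\bv(T))=0$. As long as
$\bv(t)\in[\eps,1]^n$, it follows that $F(\bv(t))=0$. Then $\br=0$ is a minimizer, so
$p_i\le\omega(0)=1/2$, which means that $v_i(t)\ge\eps^{1/2}>\eps$. By continuity, $\bv(t)$
never leaves $[\eps^{1/2},1]^n$.
\end{proof}

\end{appendix}


\end{document}
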